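\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\IRS}{IRS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Subgroups and invariant random subgroups of lamplighter groups: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bowen, Grigorchuk and Kravchenko proved that the space of subgroups of $(\Z/p\Z)^n\wr\Z$ has Cantor-Bendixson rank $\omega$, that its perfect kernel consists of the subgroups of $\oplus_\Z(\Z/p\Z)^n$, and that the invariant measures on this kernel form a Poulsen simplex. We give short proofs. The Cantor-Bendixson derivatives are read off from the rank of one module over a principal ideal domain, and every invariant measure on the kernel is approximated by factors of Bernoulli shifts. We also reprove their Bauer-Poulsen dichotomy for $F\wr\Gamma$, without weak mixing or joinings.
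\end{abstract}

\tableofcontents

\section{Introduction}

The space $\Sub(G)$ of subgroups of a countable group $G$ has been studied both for its topology \cite{SW20,CGLS22,AG23} and for the conjugation-invariant probability measures it carries \cite{Bo15,LL19}. These measures are called \emph{invariant random subgroups}, or IRS's. For the lamplighter groups both sides of the picture were worked out by Bowen, Grigorchuk and Kravchenko \cite{BGK15}. The purpose of this note is to prove their three theorems more simply.

We first fix some terminology. The set $\Sub(G)$ is closed in $\{0,1\}^G$, and so is a compact metrizable space. For such a space $X$, put $X^0=X$, obtain $X^{\alpha+1}$ from $X^\alpha$ by deleting its isolated points, and take intersections at limit ordinals. The sequence stabilizes at the \emph{perfect kernel} of $X$, which is also the only perfect subset of $X$ with countable complement \cite[\S 6]{Ke95}. The first ordinal at which the kernel is reached is the \emph{Cantor-Bendixson rank} of $X$.

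Let $p$ be a prime, let $n\ge1$, and put
\[
\cA=\oplus_\Z(\Z/p\Z)^n,\qquad \cL=(\Z/p\Z)^n\wr\Z=\cA\rtimes\Z .
\]

\begin{theorem}[\cite{BGK15}]\label{thm:1}
The space $\Sub(\cL)$ has perfect kernel $\Sub(\cA)$ and Cantor-Bendixson rank $\omega$.
\end{theorem}

The computation of the rank is the longest part of \cite{BGK15}. There a subgroup $H\not\le\cA$ is encoded by a pair of integers $(t_H,r_H)$, defined through the least period of $H\cap\cA$ under the shift. The argument needs a rank theory for posets, a formula from \cite{GK12} counting submodules, and a construction of subgroups with prescribed least period. All of these can be dropped if one measures $H\cap\cA$ with the period supplied by $H$ itself, namely the index $[\cL:\cA H]$. This gives a single integer $r(H)$, and we show that the $k$-th derivative of $\Sub(\cL)$ is $\{H: r(H)\ge k\}$.

The module structure we use comes from \cite{GK12}. The integer $r(H)$ equals the product $t_Hr_H$, which appears in the inequalities of \cite[\S 6.3]{BGK15}. Our induction follows the pattern known for subgroups of $\Z^k$ \cite{Gu07}, and for submodules and normal subgroups in Cornulier's work \cite{Co09,Co11}. Skipper and Wesolek \cite{SW20} obtained a formula of the same kind for certain branch groups. No result of these papers is used in our proofs.

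We turn to measures. When a countable group acts on a compact metrizable space, the invariant probability measures, with the weak* topology, form a simplex whose extreme points are the ergodic measures. A simplex is \emph{Bauer} if its extreme points form a closed set, and \emph{Poulsen} if it has more than one point and they form a dense set. Write $\IRS_*(\cL)$ for the simplex of IRS's supported on the perfect kernel.

\begin{theorem}[\cite{BGK15}]\label{thm:2}
The simplex $\IRS_*(\cL)$ is Poulsen.
\end{theorem}

As in \cite{BGK15}, we cut $\Z$ into intervals and place an independent sample of the given IRS on each. The change is that the cut points are chosen by independent coin tosses, a familiar device in ergodic theory (compare \cite{Bo15}). Invariance and ergodicity are then automatic, and the approximating measures are even mixing.

Finally, let $F$ be a nontrivial finite group and $\Gamma$ a countably infinite group. Put $N=\oplus_\Gamma F$, and let $\IRS_\Gamma(N)$ be the simplex of $\Gamma$-invariant probability measures on $\Sub(N)$.

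\begin{theorem}[\cite{BGK15}]\label{thm:3}
The simplex $\IRS_\Gamma(N)$ is Bauer when $\Gamma$ has property (T), and Poulsen otherwise.
\end{theorem}

The proof of the Poulsen case in \cite{BGK15} follows Glasner and Weiss \cite{GW97}. It uses a weakly mixing action that is not strongly ergodic, asymptotically invariant sets, and ergodic joinings. We need only an unbounded isometric action on a Hilbert space, from which we build a random partition of $\Gamma$ and estimate one variance. The partition comes from a Gaussian projection and a randomly shifted grid, as in the hashing scheme of \cite{DIIM04}. Invariant percolations serving a related purpose are constructed in \cite{MR23}. The Bauer case is a general theorem of \cite{GW97}, and we include the short argument found in \cite[\S 3]{Ib26}.

\subsection{Plan of the paper}

The invariant $r(H)$ is defined in \S\ref{sec:prelim}, where we also find the perfect kernel. Theorem \ref{thm:2} is proved in \S\ref{sec:measures} and Theorem \ref{thm:3} in \S\ref{sec:wreath}. The Cantor-Bendixson rank is computed in \S\ref{sec:CB}. Each of the last three sections depends only on \S\ref{sec:prelim}.

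\section{Preliminaries}\label{sec:prelim}

Let $x$ be the generator of $\Z<\cL$, acting on $\cA$ by shifting supports one step to the right. For $s\ge1$ let $R_s=\F_p[x^s,x^{-s}]$. This is a principal ideal domain whose nonzero ideals have finite index. Hence a finitely generated $R_s$-module $M$ has the form $R_s^{\,r}\oplus T$, where the torsion submodule $T$ is finite. We write $\rk_sM=r$. If $d\mid s$, then $R_d$ is free of rank $s/d$ over $R_s$, so
\begin{equation}\label{eq:rank}
\rk_sM=(s/d)\rk_dM
\end{equation}
for every finitely generated $R_d$-module $M$. The module $\cA$ is free of rank $ns$ over $R_s$.

Let $H\le\cL$ be a subgroup not contained in $\cA$, put $s=s(H)=[\cL:\cA H]$, and choose $h\in H\cap\cA x^s$. Conjugation by $h$ acts on $\cA$ as $x^s$, so $H\cap\cA$ is an $R_s$-submodule of $\cA$. This submodule is finitely generated, and its generators together with $h$ generate $H$. Thus \emph{every subgroup not contained in $\cA$ is finitely generated}.

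\begin{definition}
For $H\not\le\cA$ let $r(H)=\rk_{s(H)}\big(\cA/(H\cap\cA)\big)$. For $H\le\cA$ let $r(H)=\infty$.
\end{definition}

For $W\subset\Gamma$, let $N_W$ be the group of elements of $N=\oplus_\Gamma F$ supported in $W$. This notation and the rest of this paragraph apply in particular to $N=\cA$ and $\Gamma=\Z$. If $\mu$ is a probability measure on $\Sub(N)$ and $W$ is finite, let $\mu_W$ be the law of $H\cap N_W$ when $H$ has law $\mu$. Weak* convergence of measures amounts to convergence of each of these probability vectors. Given a partition $(I_j)$ of $\Gamma$ and subgroups $H_j\le N$, we can patch them together into the subgroup $K=\oplus_j(H_j\cap N_{I_j})$. It satisfies
\begin{equation}\label{eq:patch}
K\cap N_W=H_j\cap N_W\qquad\text{whenever } W\subset I_j .
\end{equation}

\begin{proposition}\label{prop:kernel}
$\Sub(\cA)$ is perfect, and it is the perfect kernel of $\Sub(\cL)$.
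\end{proposition}

\begin{proof}
The set $\Sub(\cA)$ is closed. Its complement is countable, since it consists of finitely generated subgroups. If $H\le\cA$, the subgroups $H\cap\cA_{[-m,m]}$ and $(H\cap\cA_{[-m,m]})\oplus\cA_{\{m+1\}}$ are distinct, and both tend to $H$ as $m\to\infty$. So $H$ is not isolated in $\Sub(\cA)$.
\end{proof}

\section{Invariant measures on the perfect kernel}\label{sec:measures}

Because $\cA$ is abelian, Proposition \ref{prop:kernel} identifies $\IRS_*(\cL)$ with the simplex of shift-invariant probability measures on $\Sub(\cA)$. It contains the point masses at $0$ and at $\cA$. Factors of Bernoulli shifts are mixing, hence ergodic, so Theorem \ref{thm:2} follows from the next statement.

\begin{theorem}
Every $\mu\in\IRS_*(\cL)$ is a limit of measures in $\IRS_*(\cL)$ that are factors of Bernoulli shifts.
\end{theorem}

\begin{proof}
Fix $0<\varepsilon<1$. Let $H_j$ and $\xi_j$ ($j\in\Z$) be independent, where $H_j$ has law $\mu$ and $\xi_j\in\{0,1\}$ equals $1$ with probability $\varepsilon$. When $\xi_j=1$, let $I_j=[j,j')$, where $j'>j$ is the next index with $\xi_{j'}=1$. Almost surely these intervals partition $\Z$. Put
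\[
K=\bigoplus_{j:\ \xi_j=1}\big(x^jH_j\cap\cA_{I_j}\big).
\]
Shifting the i.i.d.\ sequence $(H_j,\xi_j)_j$ one step to the right replaces $K$ by $xK$. So the law $\nu$ of $K$ is shift-invariant and is a factor of a Bernoulli shift.

With probability at least $1-2m\varepsilon$, the window $W=[-m,m]$ lies in a single $I_j$. Given any $\xi$ for which this happens, \eqref{eq:patch} shows that $K\cap\cA_W=x^jH_j\cap\cA_W$, which has law $\mu_W$. Hence $\nu_W\to\mu_W$ as $\varepsilon\to0$, for every $m$.
\end{proof}

\section{Wreath products $F\wr\Gamma$}\label{sec:wreath}

In this section we prove Theorem \ref{thm:3}. The following lemma replaces the intervals of \S\ref{sec:measures}. It uses Guichardet's theorem: \emph{a countable group without property (T) has an affine isometric action on a real Hilbert space with unbounded orbits} \cite[Theorem 2.12.4 and Proposition 2.2.9]{BHV08}.

\begin{lemma}\label{lem:partition}
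Suppose $\Gamma$ does not have property (T). Let $W\subset\Gamma$ be finite and $k\ge1$. There are $g_1,\dots,g_k\in\Gamma$ and a random map $c:\Gamma\to\Z$ such that:
\begin{enumerate}
\item the partition of $\Gamma$ into the level sets of $c$ has a $\Gamma$-invariant law;
\item with probability at least $1-1/k$, the values $c(g_1),\dots,c(g_k)$ are distinct and $c=c(g_i)$ on $g_iW$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an action as above and put $b(g)=g\cdot0$. Then $d(g,h)=\|b(g)-b(h)\|$ is an unbounded left-invariant pseudometric on $\Gamma$. Let $Z=(Z_g)_{g\in\Gamma}$ be the centered Gaussian process with covariance $\langle b(g),b(h)\rangle$, and let $u$ be uniform on $[0,1)$ and independent of $Z$. For $\varepsilon>0$ define
\[
c(g)=\lfloor\varepsilon Z_g+u\rfloor .
\]
For $\gamma\in\Gamma$ we have $c(\gamma g)-c(\gamma)=\lfloor\varepsilon(Z_{\gamma g}-Z_\gamma)+u'\rfloor$, where $u'$ is the fractional part of $\varepsilon Z_\gamma+u$. The variable $u'$ is uniform and independent of $Z$, and $(Z_{\gamma g}-Z_\gamma)_g$ has the same covariance as $Z$. So $g\mapsto c(\gamma g)-c(\gamma)$ has the same law as $c$, which proves (1).

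Given $Z$, the probability that $c(g)\ne c(h)$ is $\min(1,\varepsilon|Z_g-Z_h|)$. Since $Z_g-Z_h$ is Gaussian with standard deviation $d(g,h)$,
\[
\Pr[c(g)\ne c(h)]\le\varepsilon\,d(g,h),\qquad
\Pr[c(g)=c(h)]\le\Pr\big[\varepsilon|Z_g-Z_h|<1\big]\le\frac1{\varepsilon\,d(g,h)} .
\]
Choose $\varepsilon$ with $\varepsilon\sum_{w\in W}d(1,w)\le1/(2k^2)$, and then choose $g_1,\dots,g_k$ at mutual distances at least $k^3/\varepsilon$. A union bound gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Suppose $\Gamma$ does not have property (T). The simplex contains the point masses at the trivial subgroup and at $N$. Fix $\mu\in\IRS_\Gamma(N)$, a finite set $W\subset\Gamma$ and $k\ge1$. It is enough to find an ergodic $\eta$ with $\|\eta_W-\mu_W\|_2^2\le4/k$.

Take $c$ and $g_1,\dots,g_k$ from Lemma \ref{lem:partition}. Let $H_j$ ($j\in\Z$) have law $\mu$ and be independent of each other and of $c$. Put $K=\oplus_j(H_j\cap N_{c^{-1}(j)})$. The conditional law of $K$ given $c$ depends only on the partition into level sets, and it does so equivariantly because $\mu$ is invariant. So the law $\nu$ of $K$ is invariant. Define functions from $\Sub(N)$ to $\ell^2(\Sub(N_W))$ by
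\[
f(H)=\delta_{H\cap N_W}-\mu_W,\qquad S(H)=\frac1k\sum_{i=1}^kf(g_i^{-1}H).
\]
Both $\|f\|_2^2$ and $\|S\|_2^2$ are at most $2$. Given any $c$ in the event of Lemma \ref{lem:partition}(2), equation \eqref{eq:patch} yields $f(g_i^{-1}K)=f(g_i^{-1}H_{c(g_i)})$, and these $k$ vectors are independent with mean zero. That event fails with probability at most $1/k$, so
\[
\int\|S\|_2^2\,d\nu\le\frac2k+\frac2k .
\]
Some ergodic component $\eta$ of $\nu$ satisfies the same bound. By invariance, $\int S\,d\eta=\int f\,d\eta=\eta_W-\mu_W$. The Cauchy-Schwarz inequality now gives $\|\eta_W-\mu_W\|_2^2\le4/k$.

Suppose instead that $\Gamma$ has property (T). Then there are a finite set $Q\subset\Gamma$ and $\kappa>0$ such that $\kappa\|v\|^2\le\sum_{g\in Q}\|gv-v\|^2$ in every unitary representation without nonzero invariant vectors. Applying this to the mean-zero functions in $L^2(\mu)$, we see that an ergodic $\mu$ satisfies
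\[
\kappa\Var_\mu(\phi)\le\sum_{g\in Q}\int|\phi\circ g-\phi|^2\,d\mu\qquad\text{for all continuous }\phi .
\]
Conversely, if an invariant $\mu$ satisfies these inequalities, they extend by density to all $\phi\in L^2(\mu)$ and force invariant functions to be constant. Each inequality is a closed condition on $\mu$, so the ergodic measures form a closed set.
\end{proof}

\begin{remark}
The first half of the proof also applies to measures on $\Sub(N)$ invariant under all of $F\wr\Gamma$. Conjugating every $H_j$ by an element of $N$ conjugates $K$ by that element, so $\nu$ is $N$-invariant whenever $\mu$ is. One then takes $\eta$ to be an ergodic component for $F\wr\Gamma$. Hence this simplex is also Poulsen when $\Gamma$ does not have property (T).
\end{remark}

\section{Computing the Cantor-Bendixson rank}\label{sec:CB}

We complete the proof of Theorem \ref{thm:1} by describing all the derivatives of $X=\Sub(\cL)$.

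\begin{theorem}\label{thm:derivatives}
For every integer $k\ge0$ we have $X^k=\{H\le\cL: r(H)\ge k\}$.
\end{theorem}

It follows that $X^\omega=\Sub(\cA)$. Since $r(\langle x^s\rangle)=ns$ is finite and unbounded, no $X^k$ with $k$ finite equals $\Sub(\cA)$. Together with Proposition \ref{prop:kernel}, this proves Theorem \ref{thm:1}.

\begin{lemma}\label{lem:key}
Let $H\le\cL$ be a subgroup not contained in $\cA$.
\begin{enumerate}
\item Every $K\ne H$ in some neighborhood of $H$ has $r(K)<r(H)$.
\item If $r(H)>0$, then $H$ is a limit of subgroups $H_m$ with $r(H_m)=r(H)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s=s(H)$, $r=r(H)$, $U=H\cap\cA$, and $\cA/U=R_s^{\,r}\oplus T$ with $T$ finite.

(1) As $H$ is finitely generated, the subgroups containing it form a neighborhood of $H$. So it suffices to show that only finitely many $K\ge H$ have $r(K)\ge r$. If $r=0$ this is clear, because $H$ has finite index $s|T|$. Let $r>0$, take such a $K$, and put $V=K\cap\cA$ and $d=s(K)$. Then $U\le V$ and $d\mid s$, so by \eqref{eq:rank}
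\[
r\ \ge\ \rk_s(\cA/V)\ =\ (s/d)\,r(K)\ \ge\ (s/d)\,r .
\]
Hence $d=s$ and $\rk_s(\cA/V)=r$. The first equality gives $K=VH$. The second says that $V/U$ is torsion, that is, $V/U\le T$. This leaves finitely many possibilities for $K$.

(2) Let $e$ be a basis element of $R_s^{\,r}$, and let $U_m\le\cA$ be the preimage of the submodule $R_s(x^{sm}-1)e$ of $\cA/U$. It is normalized by $H$, so $H_m=U_mH$ is a subgroup, with $s(H_m)=s$ and $H_m\cap\cA=U_m$. We have
\[
\cA/U_m\cong R_s^{\,r-1}\oplus R_s/(x^{sm}-1)\oplus T,
\]
so $r(H_m)=r-1$.

Each $H_m$ contains $H$, so for convergence we must check that any $g\notin H$ lies in only finitely many $H_m$. If $g\notin\cA H$, it lies in none. Otherwise $g=ah$ with $h\in H$ and $a\in\cA\setminus U$, and $g\in H_m$ exactly when $a\in U_m$. This happens for only finitely many $m$, because a nonzero Laurent polynomial is not divisible by $x^{sm}-1$ once $m$ is large.
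\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:derivatives}]
The case $k=0$ is trivial. Assume the formula for $k$, and let $H\in X^k$. If $r(H)=k$, then $H$ is isolated in $X^k$ by Lemma \ref{lem:key}(1). If $k<r(H)<\infty$, it is not isolated, by Lemma \ref{lem:key}(2). If $r(H)=\infty$, it is not isolated, by Proposition \ref{prop:kernel}. This is the formula for $k+1$.
\end{proof}

\end{document}
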